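# Exact annealed fluctuations of random walks in temporal higher-order networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare events of a random walk on an evolving hypergraph can be caused by rare histories of the hypergraph itself. This annealed effect has so far been estimated by a saddle-point approximation that ignores how fast the structure changes. We prove a variational formula for the annealed fluctuations of any bounded occupation observable. It holds for arbitrary hyperedges of bounded size over a well-connected pairwise graph, with an error that vanishes at large degree uniformly in all switching rates. We then solve two reference models with $N$ nodes. In the homogeneous hypergraph the walker traps itself through a first-order dynamical phase transition, which we locate exactly. In the core–periphery hypergraph, switching boosts extreme occupations at rates below $N^{-1/2}$ and suppresses them above. At rates of order $1/N$, these extreme events can undergo a phase transition if and only if the hyperedges contain at least eleven nodes.

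---

The load of a node in a network is usually close to its mean, but failures and congestion are decided by the occasions on which it is not. Large deviation theory quantifies such occasions [1]. For random walks on static graphs, it has linked atypical loads to the localization of trajectories and to dynamical phase transitions [2–4].

Many systems interact in groups, which are described by hypergraphs [5,6]. Di Gaetano, Carugno, Battiston and Coghi began the study of rare events in this setting [7]. On a core–periphery hypergraph, they found numerically that three-body interactions narrow the quenched fluctuations of the core occupation time. For evolving structures they used a saddle-point approximation. It predicts boosted fluctuations and a plateau in the rate function. They regarded the plateau as an artifact and the tails as reliable. The approximation contains no switching rate and comes with no error estimate. Large deviation principles are known for dense dynamic graphs [8,9], but they concern macroscopic features of the graph and do not resolve the few nodes on which a walker may localize.

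In this work we determine the annealed fluctuations at every switching rate, for a general class of hypergraphs and with a proven error bound. The walker optimizes the densities of the hyperedges and pays an explicit cost per unit time to sustain them. This principle shows when the predictions of Ref. [7] hold and when they fail. It also uncovers phase transitions that the saddle point does not see. All proofs are in the Appendices.

## Model

We take $N\ge3$ nodes joined by a fixed simple graph, the *backbone*, with adjacency matrix $A$ and minimum degree $k$. We assume that any two nodes, equal or not, are joined by a walk of exactly $\Delta$ links. For the complete graph, $k=N-1$ and $\Delta=2$.

On the backbone we place any family of distinct hyperedges $E_1,\dots,E_M$ with $3\le|E_\alpha|\le b$. At time $l$, hyperedge $\alpha$ is active, $\sigma_\alpha(l)=1$, or inactive, $\sigma_\alpha(l)=0$. At each step it is resampled independently with probability $r_\alpha\in(0,1]$, and it then becomes active with probability $p_\alpha\in(0,1)$. The hyperedges start in equilibrium.

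For $h\in[0,1]^M$ and $i\ne j$, define

$$
k_{ij}(h)=A_{ij}+\sum_{\alpha:\ i,j\in E_\alpha}h_\alpha(|E_\alpha|-1),\qquad k_i(h)=\sum_{j\neq i}k_{ij}(h),\qquad \pi_{ij}(h)=\frac{k_{ij}(h)}{k_i(h)}, \tag{1}
$$

and set $\pi_{ii}=0$. The walker moves from $X_l$ to $X_{l+1}$ with the matrix $\pi(\sigma(l))$, as in Refs. [6,7]. We observe

$$
T_n=\frac1n\sum_{l=1}^n g_{X_l},\qquad 0\le g_i\le1 . \tag{2}
$$

Let $\Psi_h(s)$ be the logarithm of the dominant eigenvalue of $\{\pi_{ij}(h)e^{sg_j}\}$. It is the scaled cumulant generating function (SCGF) of a static hypergraph with weights $h$. The quenched and annealed SCGFs are

$$
\Psi_{\rm q}(s)=\mathbb E\,\Psi_{\sigma(0)}(s),\qquad \Psi_{\rm a}(s)=\lim_{n\to\infty}\frac1n\ln\mathbb E\,e^{nsT_n}. \tag{3}
$$

We write $I_{\rm q}$ and $I_{\rm a}$ for their Legendre–Fenchel transforms. The pair $(X,\sigma)$ is a finite irreducible aperiodic Markov chain. Hence $\Psi_{\rm a}$ is analytic at finite $N$, and $I_{\rm a}$ is the rate function of $T_n$ [1].

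We apply the theory to two models from Ref. [7]. Both have a complete backbone, common parameters $p$ and $r$, and $g_i=\delta_{i,0}$.

- In the *homogeneous model*, every triple of nodes is a hyperedge.
- In the *core model*, the $k=N-1=mM$ peripheral nodes are split into $M$ groups of size $m\ge 2$. Each group forms a hyperedge of size $b=m+1$ with the core node $0$. Reference [7] treats $b=3$.

## Quenched fluctuations

For bounded $s$, a frozen hypergraph behaves like its average (Appendix B):

$$
|\Psi_{\rm q}(s)-\Psi_p(s)|\le C\sqrt{\ln N/k}. \tag{4}
$$

The core model needs a finer estimate, because its SCGF is of order $1/N$ at fixed $s$ and becomes of order one only when $e^s\sim N$. For a scalar density $h\in[0,1]$, set

$$
z=\frac{e^s-1}{k},\qquad \rho=1+mh,\qquad f=\rho+(1-r)\frac{m^2h(1-h)}{\rho}.
$$

To leading order, $f/k$ is the probability of returning to the core immediately after leaving it, and $\rho/k$ is the probability of returning at each later step. Let $\theta_r(z,h)=\ln\lambda$, where $\lambda$ is the largest real root of

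$$
\lambda^2(\lambda-1)=z\,[\rho+f(\lambda-1)]. \tag{5}
$$

With $\eta$ active hyperedges, and for $z$ bounded above, Appendix E gives

$$
\Psi_\eta(s)=\theta_0(z,\eta/M)+O(|z|/M),\qquad \Psi_{\rm q}(s)=\theta_0(z,p)+O(|z|/M). \tag{6}
$$

At small $z$ we have $\theta_r=z\rho+O(z^2)$. In terms of the occupation $\tilde t>0$ relative to its typical value, it follows that

$$
k\,I_{\rm q}\longrightarrow(1+mp)\,(\tilde t\ln\tilde t-\tilde t+1). \tag{7}
$$

This proves, for large $N$, the narrowing with $p$ and the asymmetry observed in Ref. [7].

## Annealed fluctuations

Holding a slowly switching hyperedge at density $h$ costs $rD_p(h)$ per step, where

$$
D_p(h)=\Big(\sqrt{h(1-p)}-\sqrt{p(1-h)}\Big)^2 \tag{8}
$$

is the Donsker–Varadhan functional of a two-state process [10]. The same cost governs dynamic graphons [9] and the maximum principle of mutation–selection models [11]. Our main result is that it also determines the fluctuations of the walker (Appendices A–C).

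*For every hypergraph defined above, every choice of $p_\alpha$, $r_\alpha$ and $g$, and all $|s|\le s_0$,*

$$
|\Psi_{\rm a}(s)-\Phi(s)|\le C\,\frac{\Delta(\ln N)^{3/2}}{\sqrt k},\qquad 
\Phi(s)=\max_{h\in[0,1]^M}\Big\{\Psi_h(s)-\sum_\alpha r_\alpha D_{p_\alpha}(h_\alpha)\Big\}, \tag{9}
$$

*where $C$ depends only on $b$ and $s_0$.*

No symmetry or degree homogeneity is assumed. Hubs, overlapping hyperedges and localized optimizers are all allowed. Equation (9) is a dynamical counterpart of the mean-field formulas of nonlinear large deviation theory [12,13].

The function $\Phi$ is nonincreasing in every $r_\alpha$, and

$$
0\le\Phi-\Psi_p\le \frac{C}{k\min_\alpha r_\alpha}. \tag{10}
$$

Up to the errors in (4) and (9), switching can therefore only boost fluctuations at bounded $s$, and the boost disappears when all rates are much larger than $1/k$. The saddle-point prediction of Ref. [7], $\Psi_{\rm sp}=\max_\sigma\Psi_\sigma$, is the limit of $\Psi_{\rm a}$ as all rates vanish at fixed $N$, by continuity of the dominant eigenvalue.

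We now solve the homogeneous model, for which Ref. [7] considered only the quenched case (Appendix D).

*Let $r=\kappa/N^2$, with $\kappa>0$ and $p$ fixed. As $N\to\infty$,*

$$
\Psi_{\rm a}(s)\to\max\Big\{0,\frac{s-s_c}{2}\Big\},\qquad 
s_c=\min_{d=1,2,\dots}\Big\{\kappa p\,(d+1)+\ln\Big(5+\frac5{4d}\Big)\Big\}. \tag{11}
$$

The kink at $s_c$ is a first-order dynamical phase transition. Above it, an optimal structure is a trap made of node $0$ and $d$ partners. All triples formed by $0$, one partner and one outside node are active, and the other triples touching the trap are inactive. One partner suffices when $\kappa p\ge\ln(10/9)$, and more are recruited as switching slows down. The rate function converges to $I_{\rm a}(t)=s_ct$ for $0<t<1/2$, whereas $I_{\rm q}(t)$ diverges with $N$.

For the core model we obtain a small *relative* error, which covers both typical and extreme fluctuations (Appendix E).

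*Fix $b$, $p$ and $z_0>0$. For all large $M$, all $r\in(0,1]$ and all $s$ with $z\le z_0$,*

$$
\Big|\Psi_{\rm a}(s)-\max_{0\le h\le1}\big\{\theta_r(z,h)-MrD_p(h)\big\}\Big|\le \frac{C|z|}{\sqrt M}, \tag{12}
$$

*with $C$ independent of $M$, $r$ and $s$.*

Equation (12) contains three scales of the switching rate.

The slowest scale, $r=\kappa/(kM)\sim N^{-2}$, controls occupations $t=\tau/k$ of the typical order. At fixed $s$, with $y=e^s-1$,

$$
k\Psi_{\rm a}\to\max_h\{y\rho-\kappa D_p(h)\}=y+\tfrac12\Big[my-\kappa+\sqrt{(my-\kappa)^2+4\kappa p\,my}\Big]. \tag{13}
$$

The maximum is evaluated as the largest eigenvalue of a quadratic form in $(\sqrt{1-h},\sqrt h)$. By the minimax theorem,

$$
kI_{\rm a}\to\min_h\{\tau\ln(\tau/\rho)-\tau+\rho+\kappa D_p(h)\}.
$$

The plateau $1\le\tau\le b$ of Ref. [7] is recovered only as $\kappa\to0$. On it, the rate function is $\kappa D_p\big((\tau-1)/m\big)$ to leading order, and its only zero is $\tau=1+mp$. The plateau thus reflects a diverging time scale, as in the two-state models of Ref. [14].

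The fastest scale, $r\sim N^{-1/2}$, decides whether extreme occupations are boosted at all. For each fixed $z>0$ there are $c_1,c_2>0$ such that, for large $M$,

$$
\Psi_{\rm a}>\Psi_{\rm q}\ \ \text{if } r<c_1/\sqrt M,\qquad \Psi_{\rm a}<\Psi_{\rm q}\ \ \text{if } r>c_2/\sqrt M . \tag{14}
$$

Fast switching suppresses these events because it erases the hyperedge through which the walker has just left the core.

The case $r=1$, which corresponds to the resampling at every step described in Ref. [7], can be solved at any $N$. The current structure is then independent of the walker's position. Core occupation is therefore a two-state Markov chain, and

$$
\Psi_{\rm a}=\ln\frac{1-w+\sqrt{(1-w)^2+4we^s}}2,\qquad w=\frac{pb}{k+m^2}+\frac{1-p}{k}. \tag{15}
$$

The SCGFs for $\eta=M$ and $\eta=0$ have the same form, with $w=b/(k+m^2)$ and $w=1/k$. The expression increases with $w$ for $s>0$ and decreases for $s<0$. For $M\ge2$ we conclude that $\Psi_{\rm a}<\Psi_{\rm sp}$ at every $s\neq0$. For this dynamics the saddle point overestimates the tails as well.

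At the intermediate scale $r=\kappa/M$, the walker reshapes the hypergraph during extreme events. At fixed $z>0$,

$$
\Psi_{\rm a}\to\psi(z)=\max_h\{\theta_0(z,h)-\kappa D_p(h)\}, \tag{16}
$$

and the corresponding occupation is $t=z\psi'(z)$. The outcome depends sharply on the size of the groups (Appendix F).

*If $b\le10$, then $\psi$ is analytic on $z>0$ for all $p$ and $\kappa$. If $b\ge11$, then $\psi'$ has a jump for a nonempty open set of $(p,\kappa)$.*

At this transition, a sparse and a dense configuration of hyperedges produce different occupations with equal statistical weight. It requires rare hyperedges, since $1+mp<b/10$ is necessary.

## Conclusion

We have shown that the annealed fluctuations of a random walk on a high-degree temporal hypergraph follow from a static optimization, with an error that is uniform in the switching rates. The result replaces the saddle-point approximation and identifies its range of validity. It also gives exact phase transitions in the homogeneous and core models, and a critical group size for the latter.

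Our general bound is not informative on backbones of bounded degree, and we have not treated degree-biased walks. The first case probably needs a different theory, because a single hyperedge then has a finite effect on the walker.

## Appendix A - Entropy of a hypergraph trajectory

Throughout, $C$ and $c$ are positive constants with the dependence stated in the result being proved. In Appendices A, C and E, $O(1)$ denotes a term bounded as $n\to\infty$ with everything else fixed.

Let $P$ be the law of $(\sigma(0),\dots,\sigma(n))$, and let $Z_n=\mathbb E[e^{nsT_n}\mid\sigma(\cdot)]$. Write $\mathcal K(Q)$ for the relative entropy of a law $Q$ with respect to $P$. The Gibbs principle states that

$$
\ln\mathbb E_PZ_n=\max_Q\{\mathbb E_Q\ln Z_n-\mathcal K(Q)\}. \tag{A.1}
$$

The maximizer satisfies $\mathcal K\le\max\ln Z_n-\min\ln Z_n$.

Put $x(h)=(\sqrt{1-h},\sqrt h)$. The function $D_p(h)=1-\langle x(h),x(p)\rangle^2$ is convex, and writing $h$ and $p$ as squared sines gives

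$$
(h-p)^2\le D_p(h),\qquad |x(h)-x(p)|^2\le2D_p(h). \tag{A.2}
$$

For vectors, define $H(h,h')^2=\sum_\alpha|x(h_\alpha)-x(h'_\alpha)|^2$.

We reveal the hyperedges one at a time, following the idea of Marton's method [15] and of conditioning arguments for product-state approximations [16]. Let $\mathcal F_\alpha$ be generated by the entire trajectories of the first $\alpha$ hyperedges. Set

$$
h_\alpha(l)=Q(\sigma_\alpha(l)=1\mid\mathcal F_{\alpha-1}),\qquad H_l=H(h(l),h(l+1)).
$$

We claim that every $Q$ satisfies

$$
\mathcal K(Q)\ge\mathbb E_Q\sum_{l<n}\sum_\alpha r_\alpha D_{p_\alpha}(h_\alpha(l))-O(1),\qquad 
\mathcal K(Q)\ge\tfrac14\,\mathbb E_Q\sum_{l<n}H_l^2-O(1). \tag{A.3}
$$

By the chain rule, $\mathcal K(Q)$ is the sum over $\alpha$ of the mean relative entropies of the trajectories conditioned on $\mathcal F_{\alpha-1}$. It therefore suffices to treat one hyperedge, with kernel $R$ and equilibrium law $\mu$.

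Let $j_l$ be the relative entropy of its time-$l$ marginal with respect to $\mu$, and let $\gamma_l$ be the corresponding density. Let $J_l$ be the relative entropy of its marginal at times $l,l+1$ with respect to $\mu(\sigma)R(\sigma,\sigma')$. By the chain rule in time and convexity, the entropy of the trajectory is at least $\sum_l(J_l-j_l)$.

Apply the Gibbs principle to the function $\frac12\ln[\gamma_l(\sigma)\gamma_{l+1}(\sigma')]$. With $x=x(h(l))$ and $x'=x(h(l+1))$, it gives

$$
J_l\ge\tfrac12(j_l+j_{l+1})-\ln\langle x,\hat Rx'\rangle,\qquad \hat R=(1-r)\mathbb 1+r\,x(p)x(p)^T .
$$

The $j_l$ are bounded and telescope. Moreover,

$$
-\ln\langle x,\hat Rx'\rangle\ge1-\langle x,\hat Rx'\rangle
=\tfrac12\langle x,(\mathbb 1-\hat R)x\rangle+\tfrac12\langle x',(\mathbb 1-\hat R)x'\rangle+\tfrac12\langle x-x',\hat R(x-x')\rangle .
$$

Here $0\preceq\hat R\preceq\mathbb 1$. The first two terms sum to $\frac r2[D_p(h(l))+D_p(h(l+1))]$, which proves the first bound in (A.3). Their sum is also at least $\frac14\langle x-x',(\mathbb 1-\hat R)(x-x')\rangle$, which proves the second.

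We also need a converse. Let $\delta\le1/2$, and let $h$ satisfy $h_\alpha=p_\alpha$ whenever $r_\alpha>\delta$. There is a law $Q_h$, with independent stationary hyperedges of densities $h_\alpha$, such that

$$
\mathcal K(Q_h)\le(1+\delta)\,n\sum_\alpha r_\alpha D_{p_\alpha}(h_\alpha)+O(1). \tag{A.4}
$$

To construct it, leave the hyperedges with $r_\alpha>\delta$ unchanged. For each of the others, $R$ is the time-one kernel of a jump process with rates $\nu p$ and $\nu(1-p)$, where $\nu=-\ln(1-r)\le(1+\delta)r$. Replace these rates by

$$
\nu\sqrt{\frac{p(1-p)h}{1-h}}\qquad\text{and}\qquad\nu\sqrt{\frac{p(1-p)(1-h)}{h}},
$$

or freeze the process if $h\in\{0,1\}$. The new process has density $h$. Its two fluxes are equal, so the logarithmic terms in its relative entropy rate cancel. That rate is

$$
\nu\big[p(1-h)+h(1-p)-2\sqrt{p(1-p)h(1-h)}\big]=\nu D_p(h).
$$

Sampling at integer times can only lower the relative entropy, and (A.4) follows.

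## Appendix B - Concentration of the transition matrix

Write $W(h)=\{k_{ij}(h)\}$, $K(h)=\mathrm{diag}\{k_i(h)\}$ and $G=\mathrm{diag}\{e^{sg_i}\}$. The tilted matrix is similar to the symmetric nonnegative matrix

$$
S(h)=G^{1/2}K(h)^{-1/2}W(h)K(h)^{-1/2}G^{1/2},
$$

so $\Psi_h=\ln\|S(h)\|$. This number lies between $0$ and $s$.

Call $h'$ *$\epsilon$-close* to $h$ if

$$
\pm[W(h')-W(h)]\preceq\epsilon K(h),\qquad \pm[K(h')-K(h)]\preceq\epsilon K(h).
$$

For $\epsilon\le1/2$, the degrees then agree up to factors $1\pm\epsilon$. Consequently $\|S(h')-S(h)\|\le C\epsilon$ and $|\Psi_{h'}-\Psi_h|\le C\epsilon$.

Let $W^\alpha$ and $K^\alpha$ be the coefficients of $h_\alpha$ in $W$ and $K$. For each choice $Y^\alpha=\pm W^\alpha,\pm K^\alpha$,

$$
-K^\alpha\preceq Y^\alpha\preceq K^\alpha\preceq b^2\mathbb 1,\qquad (Y^\alpha)^2\preceq b^2K^\alpha .
$$

Suppose that $\sigma_\alpha$ is $\mathcal F_\alpha$-measurable with conditional mean $h_\alpha$ given $\mathcal F_{\alpha-1}$. Set $\epsilon=b\sqrt{3\ln N/k}$. We may assume $\epsilon\le1/2$, since otherwise (4) and (9) are trivial. We claim that

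$$
\mathrm{Prob}(\sigma\text{ is not }\epsilon\text{-close to }h)\le4N^{-2}. \tag{B.1}
$$

We follow Tropp's proof of the matrix Freedman inequality [17]. It uses a consequence of Lieb's concavity theorem: for a fixed symmetric matrix $B$ and a random symmetric matrix $\Xi$,

$$
\mathbb E\,\mathrm{tr}\,e^{B+\Xi}\le\mathrm{tr}\exp(B+\ln\mathbb E\,e^{\Xi}).
$$

Take $\Xi_\alpha=\epsilon b^{-2}(\sigma_\alpha-h_\alpha)Y^\alpha$. It is conditionally centered and has norm at most one. Since $e^v\le1+v+v^2$ for $|v|\le1$,

$$
\ln\mathbb E[e^{\Xi_\alpha}\mid\mathcal F_{\alpha-1}]\preceq\epsilon^2b^{-2}h_\alpha K^\alpha .
$$

Iterating the trace inequality gives

$$
\mathbb E\,\mathrm{tr}\exp\sum_\alpha(\Xi_\alpha-\epsilon^2b^{-2}h_\alpha K^\alpha)\le N.
$$

By Markov's inequality, with probability at least $1-N^{-2}$ the matrix in the exponent is $\preceq(3\ln N)\mathbb 1$. This means that

$$
\sum_\alpha(\sigma_\alpha-h_\alpha)Y^\alpha\preceq\epsilon\Big(\sum_\alpha h_\alpha K^\alpha+k\mathbb 1\Big)\preceq\epsilon K(h).
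$$

The four choices of $Y^\alpha$ give (B.1). Independent hyperedges with $h=p$ give (4).

We also need two deterministic bounds:

$$
\max_i\Big|\ln\frac{k_i(h)}{k_i(h')}\Big|\le\frac{2bH(h,h')}{\sqrt k},\qquad |\Psi_h-\Psi_{h'}|\le\frac{CH(h,h')}{\sqrt k}. \tag{B.2}
$$

The number $\sqrt{k_i(h)}$ is the Euclidean norm of the vector with entries $\sqrt{k_i(0)}$ and $(|E_\alpha|-1)\sqrt{h_\alpha}$ for $E_\alpha\ni i$. Hence $|\sqrt{k_i(h)}-\sqrt{k_i(h')}|\le bH$, which proves the first bound.

For the second, take a vector $\varphi$ and set $y_\alpha=\varphi^TK^\alpha\varphi\le(b^2/k)\,\varphi^TK(h)\varphi$. By Cauchy–Schwarz,

$$
\sum_\alpha|h_\alpha-h'_\alpha|y_\alpha\le H\Big[2\sum_\alpha(h_\alpha+h'_\alpha)y_\alpha^2\Big]^{1/2}\le b\sqrt{2/k}\;H\,\varphi^T[K(h)+K(h')]\varphi .
$$

If $H/\sqrt k$ is small, $h'$ is therefore $CH/\sqrt k$-close to $h$. Otherwise the bound is trivial.

Equation (10) follows from (A.2), (B.2) and $CH/\sqrt k-rH^2/2\le C^2/(2rk)$.

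## Appendix C - Proof of the variational principle

*Upper bound.* Write $S_l=S(\sigma(l))$ and $K_l=K(\sigma(l))$. Then

$$
\pi(\sigma(l))G=(GK_l)^{-1/2}S_l(GK_l)^{1/2}.
$$

Multiplying these matrices and taking norms gives

$$
\ln Z_n\le\sum_{l<n}\Big[\Psi_{\sigma(l)}+\tfrac12\max_i\ln\frac{k_i(\sigma(l))}{k_i(\sigma(l+1))}\Big]+O(1).
$$

Let $Q$ be the maximizer in (A.1), so that $\mathcal K(Q)\le n|s|$. Apply (B.1) to $\sigma(l)$ and $h(l)$ at each time, and use (B.2). All degrees are at most $N^C$, so the exceptional events contribute at most $CN^{-2}\ln N$ per step. Thus

$$
\mathbb E_Q\ln Z_n\le\mathbb E_Q\sum_{l<n}\big[\Psi_{h(l)}+C\epsilon+CH_l/\sqrt k\big]+O(1).
$$

The second bound in (A.3) and Cauchy–Schwarz give $\mathbb E_Q\sum_lH_l\le Cn+O(1)$. Subtracting $\mathcal K(Q)$ and using the first bound in (A.3), we obtain $\Psi_{\rm a}\le\Phi+C\epsilon$.

*Lower bound.* Let $h^*$ maximize (9). Its cost is at most $|s|$. Put $\delta=k^{-1/2}$, and obtain $h$ from $h^*$ by resetting to $p_\alpha$ every coordinate with $r_\alpha>\delta$.

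Let $H=H(h,h^*)$. The reset saves a cost of at least $\delta H^2/2$ by (A.2), and it changes the SCGF by at most $CH/\sqrt k$ by (B.2). The net loss is at most $C/(\delta k)$. Together with (A.4), this gives

$$
\Psi_h-\limsup_{n}\mathcal K(Q_h)/n\ge\Phi-C/\sqrt k . \tag{C.1}
$$

It remains to bound $\mathbb E_{Q_h}\ln Z_n$ from below. Conjugate all steps by the same diagonal matrix:

$$
\hat S_l=G^{1/2}K(h)^{1/2}\,\pi(\sigma(l))\,K(h)^{-1/2}G^{1/2}.
$$

Up to factors independent of $n$, $Z_n$ is a row sum of $\hat S_0\cdots\hat S_{n-1}$. By (B.1), $\|\hat S_l-S(h)\|\le C\epsilon$ except with probability $4N^{-2}$.

Let $\varphi$ be the unit Perron vector of $S(h)$. Every entry of $\hat S_l$ on a backbone link is at least $N^{-C}$. Hence any product of $j\ge\Delta$ consecutive matrices has all entries at least $N^{-Cj}$. In particular, it dominates $N^{-Cj}\varphi\varphi^T$ entrywise.

Set $L=\lfloor c/\epsilon\rfloor$ with $c$ small. We may assume $L\ge\Delta$, since otherwise (9) is trivial. Divide time into blocks of $L$ steps, separated by $\Delta$ steps, and replace each separating product by $N^{-C\Delta}\varphi\varphi^T$. The blocks then factorize. A block with no exceptional step contributes

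$$
\varphi^T\hat S_l\cdots\hat S_{l+L-1}\varphi\ge e^{L\Psi_h}\big[2-(1+C\epsilon)^L\big]\ge\tfrac12e^{L\Psi_h}.
$$

Any other block contributes at least $N^{-CL}$ and has probability at most $4L/N^2$. Since $L\le C\sqrt N$,

$$
\limsup_n\frac1n\mathbb E_{Q_h}\ln Z_n\ge\Psi_h-\frac{C\Delta\ln N}{L}.
$$

Combining this with (A.1) and (C.1) proves (9).

## Appendix D - Self-trapping in the homogeneous model

By (9), it suffices to find the limit of $\Phi$. The choice $h=p$ gives equal weights on the complete graph, for which $\Psi_p\to0$. This settles $s\le0$, and it shows that $\liminf\Phi\ge0$ for $s>0$. It also gives $\Psi_{\rm q}\to0$ by (4).

For $s>0$, take the trap described below (11), and keep density $p$ on the triples that do not touch it. Its cost tends to $\kappa p(d+1)/2$. For each partner $v$,

$$
k_0/N\to1+4d,\qquad k_v/N\to5,\qquad k_{0v}/N\to2 .
$$

The principal submatrix of $S$ on the trap therefore has limiting norm $\lambda_d$, where

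$$
\lambda_d^2=e^s\,\frac{4d}{5(1+4d)} .
$$

This proves the lower bound in (11).

For the upper bound, take a sequence of maximizers. Their costs are at most $s$. If $k_i\le pN^2$, the triples containing $i$ have mean density at most $p/2+o(1)$. By convexity, they cost at least $\kappa D_p(p/2)/2-o(1)$. Each triple contains three nodes, so the number of such nodes is bounded.

After passing to a subsequence and relabeling the nodes other than $0$, we obtain a fixed finite set $U$ with two properties. The ratio $k_u/N$ has a finite limit for $u\in U$, and $\min_{v\notin U}k_v/N\to\infty$. Since $k_{uv}\le2N$, every node $u$ satisfies

$$
\sum_{v\notin U}\frac{k_{uv}^2}{k_uk_v}\le\frac{2N}{\min_{v\notin U}k_v}\to0 . \tag{D.1}
$$

Suppose that $0\notin U$. Applying (D.1) to node $0$ and to the nodes of $U$ shows that row $0$ of $S$ vanishes in norm. Then $S$ is asymptotic to the untilted matrix, and $\Psi_h\to0$.

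Suppose instead that $0\in U$, and let $d=|U|-1$. By (D.1), $S$ is asymptotically block diagonal, and the block outside $U$ has norm at most one. Pass to a further subsequence on which $k_{uv}/(2N)\to y_{uv}\in[0,1]$ for distinct $u,v\in U$.

Only boundedly many triples lie inside $U$, so $\lim k_u/N\ge1+4\sum_vy_{uv}$. The limiting norm of the block on $U$ is therefore at most

$$
\max_{\varphi\ge0}\frac{\sum_{u\ne v}2y_{uv}\,e^{s(g_u+g_v)/2}\varphi_u\varphi_v}{\sum_u\big(1+4\sum_vy_{uv}\big)\varphi_u^2}.
$$

Deleting a pair $\{u,v\}$ that avoids $0$ removes $4y_{uv}\varphi_u\varphi_v$ from the numerator. It removes at least twice as much from the denominator. If the quotient exceeds one, the deletion cannot lower it.

It thus suffices to consider stars centered at $0$. With $Y=\sum_vy_{0v}\le d$, the square of the maximum for a star is

$$
\frac{e^s}{1+4Y}\sum_v\frac{4y_{0v}^2}{1+4y_{0v}}\le e^s\frac{4Y}{5(1+4Y)}\le\lambda_d^2 .
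$$

Finally, each $u\in U$ lies in $(1+o(1))N^2/2$ triples that contain no other node of $U$. Their mean density is $O(1/N)$. By convexity, the total cost is at least $\kappa p(d+1)/2-o(1)$. Hence $\limsup\Phi\le\max\{0,(s-s_c)/2\}$, which proves (11).

The statements about rate functions, here and in (7) and (13), use a standard fact. Pointwise convergence of convex functions implies convergence of their Legendre–Fenchel transforms at slopes strictly between the extreme slopes of the limit.

## Appendix E - Solution of the core model

Put $u=\lambda-1$. Equation (5) reads $z=u\lambda^2/(\rho+fu)$. This function of $u\ge0$ has positive derivative and increases from $0$ to $\infty$. Hence $u/z$ is analytic in $(z,h,r)$ for $z\ge0$ and for small negative $z$. This covers the whole range $-1/k<z\le z_0$ when $M$ is large.

Define

$$
v_{\rm c}=\frac{1+fu/\rho}{\lambda^2},\qquad v_\sigma=\frac{1+b^\sigma u/\rho}{\lambda}\quad(\sigma=0,1).
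$$

These functions of $h$ are bounded away from zero. The quantities $\theta_r$, $v_{\rm c}-1$ and $v_\sigma-1$ are $O(|z|)$, and so are their first two derivatives in $h$. They satisfy

$$
zv_{\rm c}=u/\rho,\qquad (1-h)v_0+hv_1=1 . \tag{E.1}
$$

*Elimination of the walker.* Fix any trajectory of the hypergraph, and set

$$
\hat h_l=\frac1M\sum_\alpha\sigma_\alpha(l),\qquad q_l=\frac1M\sum_\alpha b^{\sigma_\alpha(l)+\sigma_\alpha(l+1)},\qquad 
\varepsilon_l=\frac1M+|\hat h_{l+1}-\hat h_l|+|q_l-(\rho f)(\hat h_l)| .
$$

We claim that

$$
\Big|\ln Z_n-\sum_{l<n}\theta_r(z,\hat h_l)\Big|\le C|z|\sum_{l<n}\varepsilon_l+C . \tag{E.2}
$$

Let $\sigma_i$ be the state of the hyperedge containing the peripheral node $i$. Define a test vector by $\varphi_l(0)=v_{\rm c}(\hat h_l)$ and $\varphi_l(i)=v_{\sigma_i(l)}(\hat h_l)$. By (E.1), its mean over the periphery is one.

From (1), at time $l$,

$$
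\pi_{0i}=\frac{b^{\sigma_i}}{k\rho},\qquad \pi_{i0}=\frac{b^{\sigma_i}}k+O(k^{-2}),\qquad \sum_{j\ne0}\Big|\pi_{ij}-\frac1k\Big|=O(k^{-1}).
$$

Using $e^s=1+kz$, a peripheral row of the tilted matrix applied to $\varphi_{l+1}$ gives

$$
1+\pi_{i0}[e^s\varphi_{l+1}(0)-1]+\sum_{j\ne0}\pi_{ij}[\varphi_{l+1}(j)-1]
=1+b^{\sigma_i}zv_{\rm c}+O(|z|\varepsilon_l)=\lambda\varphi_l(i)+O(|z|\varepsilon_l).
$$

The core row gives

$$
\sum_j\pi_{0j}\varphi_{l+1}(j)=\frac{1+uq_l/\rho^2}{\lambda}+O(|z|\varepsilon_l)=\lambda\varphi_l(0)+O(|z|\varepsilon_l).
$$

Here $\lambda,u,\rho$ and $v_{\rm c}$ are evaluated at $\hat h_l$. Both sides are bounded away from zero, so the errors can be written as factors $e^{O(|z|\varepsilon_l)}$. Iteration proves (E.2).

For a static hypergraph, take $r=0$ in the definition of $f$. Then $q_l=1+(b^2-1)\hat h_l=\rho f$, so $\varepsilon_l=1/M$. This proves the first part of (6). A Taylor expansion around $h=p$ proves the second.

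*Average over trajectories.* Let $Q$ be any law with $\mathcal K(Q)\le Cn+O(1)$. Let $\xi_l$ be the sum of the absolute deviations of $\hat h_{l+1}$ and $q_l$ from their conditional means under $P$, given $\sigma(l)$. These means are

$$
\hat h_l+r(p-\hat h_l)\qquad\text{and}\qquad(\rho f)(\hat h_l)+rm\rho(\hat h_l)(p-\hat h_l).
$$

Hence $\varepsilon_l\le1/M+\xi_l+Cr|\hat h_l-p|$.

Given the past, both quantities are averages of $M$ independent bounded variables under $P$. Hoeffding's inequality gives $\mathbb E_P[e^{\sqrt M\xi_l}\mid\text{past}]\le C$. The Gibbs principle then yields

$$
\mathbb E_Q\sum_l\xi_l\le\frac{\mathcal K(Q)+Cn}{\sqrt M}.
$$

Let $\bar h_l=M^{-1}\sum_\alpha h_\alpha(l)$. The differences $\sigma_\alpha(l)-h_\alpha(l)$ are martingale increments in $\alpha$, so $\mathbb E_Q|\hat h_l-\bar h_l|\le M^{-1/2}$. By (A.3) and convexity,

$$
\mathcal K(Q)\ge\mathbb E_Q\sum_{l<n}MrD_p(\bar h_l)-O(1). \tag{E.3}
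$$

By (A.2), $r|\bar h_l-p|\le\sqrt{rD_p(\bar h_l)}$. Cauchy–Schwarz and (E.3) now give $\mathbb E_Q\sum_l\varepsilon_l\le Cn/\sqrt M+O(1)$. Therefore

$$
\Big|\mathbb E_Q\ln Z_n-\mathbb E_Q\sum_{l<n}\theta_r(z,\bar h_l)\Big|\le\frac{Cn|z|}{\sqrt M}+O(1). \tag{E.4}
$$

By (E.2), $|\ln Z_n|\le Cn+C$, so (E.4) applies to the maximizer in (A.1). Subtracting (E.3) proves the upper bound in (12).

For the lower bound, first suppose that $r\le M^{-1/2}$. Use $Q_h$ from (A.4), with $\delta=M^{-1/2}$ and all densities equal to a maximizer of (12). Its cost $MrD_p(h)$ is at most $C|z|$, so the factor $1+\delta$ loses at most $C|z|/\sqrt M$.

If $r>M^{-1/2}$, use $Q=P$. By (A.2), the maximum in (12) exceeds $\theta_r(z,p)$ by at most $Cz^2/(Mr)\le C|z|/\sqrt M$. This completes the proof of (12).

*Proof of (14).* At fixed $z>0$, the root of (5) increases with $\rho$ and with $f$. Therefore $\partial_h\theta_0(z,p)>0$, and $\theta_0(z,p)-\theta_r(z,p)\ge cr$. Also $|\theta_0-\theta_r|\le Cr$ uniformly in $h$.

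For $r<c_1/\sqrt M$, insert $h=p+a/\sqrt M$ in (12). Together with (6), this gives

$$
\sqrt M(\Psi_{\rm a}-\Psi_{\rm q})\ge ca-Cc_1(1+a^2)-C,
$$

which is positive if we choose $a$ large and then $c_1$ small. For $r>c_2/\sqrt M$, the bound on the maximum obtained above gives

$$
\sqrt M(\Psi_{\rm a}-\Psi_{\rm q})\le-cc_2+C/c_2+C,
$$

which is negative for large $c_2$.

## Appendix F - Critical hyperedge size

At $r=0$ we have $f=b+1-b/\rho$. Fix $z>0$, write $\theta=\theta_0$, and let primes denote derivatives in $\rho\in[1,b]$. Set

$$
F=\rho+fu,\qquad J=\lambda\rho+2uF,\qquad \omega=\rho u'/u .
$$

Equation (5) is $u\lambda^2=zF$, and the $u$-derivative of $u\lambda^2-zF$ equals $\lambda J/F$. Differentiating the equation once and twice gives

$$
u'=\frac{u\lambda(1+bu/\rho^2)}{J}>0,\qquad \frac{\lambda J}{F}u''=\frac{2zb}{\rho^2}\Big(u'-\frac u\rho\Big)-(4+6u)u'^2 .
$$

Since $\theta''=u''/\lambda-u'^2/\lambda^2$, we obtain

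$$
\frac{\lambda^2\rho^2J}{u^2}\,\theta''=\frac{2b\lambda^2}{\rho}(\omega-1)-\big[(4+8u)F+\lambda\rho\big]\omega^2 . \tag{F.1}
$$

*Sizes up to ten.* Because $F\ge\lambda$, the bracket is at least $\lambda(5+8u)>5\lambda^2$. Also $\omega-1\le\omega^2/4$. The right side of (F.1) is therefore strictly less than $\lambda^2\omega^2[b/(2\rho)-5]$, and

$$
\theta''<0\quad\text{whenever}\quad b\le10\rho . \tag{F.2}
$$

For $b\le10$, the function maximized in (16) thus has negative second derivative on $(0,1)$. Its slopes at $0$ and $1$ are $+\infty$ and $-\infty$. The maximizer is unique, interior and nondegenerate, and the implicit function theorem makes $\psi$ analytic.

*Sizes from eleven.* At $\rho=1$ we have $F=\lambda$, $z=u\lambda$ and $\omega=(1+bu)/(1+2u)$. Choose $z$ so that $u=1/(b-4)$. Then $\omega=2$, and the right side of (F.1) equals

$$
\frac{2\lambda\,(b^2-13b+24)}{b-4},
$$

which is positive for $b\ge11$. At this $z$, $\theta$ is strictly convex near $h=0$.

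Now write

$$
\kappa D_p(h)=\kappa p+\beta_1h-\beta_2\sqrt{h(1-h)},\qquad \beta_1=\kappa(1-2p),\quad\beta_2=2\kappa\sqrt{p(1-p)} .
$$

The pair $(\beta_1,\beta_2)$ ranges over all of $\mathbb R\times(0,\infty)$. For small $\beta_2$, the function $\theta+\beta_2\sqrt{h(1-h)}$ is not concave, so its concave envelope has a linear segment. Taking $\beta_1$ equal to the slope of that segment gives at least two global maximizers in (16). The maximizers are interior and, by analyticity, finite in number.

Any two maximizers $h_1<h_2$ have different occupations $t=z\partial_z\theta$. Indeed, stationarity and strict convexity of $D_p$ give $\theta'(h_2)>\theta'(h_1)$. Differentiating (5) in $z$ gives $t=uF/J$, so that

$$
\theta'=t\,\frac{z}{\lambda^2}\Big(\frac1u+\frac b{\rho^2}\Big).
$$

The factor multiplying $t$ is positive and decreases with $\rho$. Hence $t(h_2)>t(h_1)$. The left and right derivatives of $\psi$ are the smallest and largest values of $t/z$ among the maximizers, so $\psi'$ jumps.

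To see that the jump persists, choose a point $h_*$ that lies between two maximizers and is not itself one. Compare the maxima over $[0,h_*]$ and $[h_*,1]$. By the ordering of the occupations, their difference changes sign at $z$. For all nearby $(p,\kappa)$, it therefore vanishes at some nearby value of $z$, where $h_*$ is still not a maximizer. There are again two maximizers, and $\psi'$ jumps.

Finally, every maximizer exceeds $p$ because $\theta'>0$. Between two maximizers there is a point with $\theta''>0$. By (F.2), a jump therefore requires $1+mp<b/10$.
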